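# A short proof that restarting policy iteration has polynomial smoothed complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Chatterjee and Luo proved that restarting policy iteration solves randomly perturbed deterministic discounted and mean-payoff games on any graph in polynomial time, both in expectation and with high probability. We give a short proof for the same algorithm and noise model, with better bounds. The earlier proofs analyse the game in the limit where the discount factor tends to 1. We work at one fixed discount factor and need only two elementary lemmas. One is a telescoping sum, and the other integrates the slope of a monotone function.

## 1. The theorem

**Games.** Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices and $m$ edges, where $E\subseteq V\times V$. Every vertex has an outgoing edge and belongs to one of two players, Max and Min. Each edge $a$ carries a reward $r_a$ that Min pays to Max.

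A *profile* $\sigma\subseteq E$ contains exactly one outgoing edge of each vertex, so it is a pair of positional strategies. There are at most $n^n$ profiles. If following $\sigma$ from $u$ traverses the edges $a_0,a_1,\dots$, the payoff is

$$
v^\sigma_\gamma(u)=\sum_{t\ge0}\gamma^t r_{a_t}\quad(0\le\gamma<1),
\qquad
v^\sigma_1(u)=\lim_{\gamma\uparrow1}(1-\gamma)\,v^\sigma_\gamma(u).
$$

The limit is the mean reward of the cycle reached from $u$. Thus **$\gamma=1$ denotes the mean-payoff game**.

A profile $\sigma$ is *$\gamma$-optimal* if neither player can improve the payoff, from any starting vertex, by changing their own part of $\sigma$. In that case $v_\gamma^\sigma$ is the value vector of the game. It is classical that restricting to positional strategies loses nothing [14, 6].

**Noise.** An adversary chooses $G$, $\gamma$ and $r^0\in[-1,1]^E$. The rewards are $r=r^0+\xi$. The coordinates $\xi_a$ are independent, have densities bounded by $\phi$, and satisfy $\Pr[|\xi_a|>s]\le e^{-\theta s}$ for all $s>0$. This is the model of [1].

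**The algorithm.** Write $\mathrm{PI}(\beta)$ for ordinary policy iteration, with Howard's rule, at discount $\beta$. Put $K=\lceil n\ln n\rceil$ and $\beta_k=1-e^{-k}$. The algorithm RePI of [1] runs as follows.

- **Round $k=0,1,\dots,K$.** If $\gamma\le\beta_k$, return the output of $\mathrm{PI}(\gamma)$. Otherwise run $\mathrm{PI}(\beta_k)$ and test whether the resulting profile is $\gamma$-optimal. If it is, return it with its values at $\gamma$.
- **Round $K+1$ (fallback).** Solve the game by an exact method that takes at most $n^n$ iterations, each of polynomial cost.

In [1] the fallback is $\mathrm{PI}(\gamma)$ when $\gamma<1$, and the algorithm of Björklund and Vorobyov [3] when $\gamma=1$. Testing all profiles in turn would serve equally well.

**Theorem 1.** *For every $G$, $r^0$ and $\gamma\in[0,1]$, RePI returns a $\gamma$-optimal profile and the value vector. It uses at most $T\cdot\mathrm{poly}(n)$ arithmetic operations, where $T$ is its total number of iterations. Moreover:*

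*(a) The expectation satisfies*
$$\mathbb E\,T=O\big(m^2n^5\log^3 n\cdot(1+\phi)(1+1/\theta)\big).$$

*(b) For each $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,*
$$T=O\big(mH\log(nH)\big),\qquad\text{where } H=1+\frac{16mn^2\phi}{\varepsilon}\Big(1+\frac{\ln(2m/\varepsilon)}{\theta}\Big).$$

All implied constants are absolute. The theorem follows quickly from this stability estimate.

**Theorem 2.** *Fix $\beta\in[0,1)$ and $M>0$. Call $r$ **unstable at $\beta$** if some $\beta$-optimal profile fails to be $\gamma$-optimal for some $\gamma\in[\beta,1]$. Then*
$$\Pr\big[\,r\text{ is unstable at }\beta\text{ and }\|r\|_\infty\le M\,\big]\le 8mn^2\phi M(1-\beta).$$

## 2. Previous work and what is new

Boros et al. [4] claimed a smoothed polynomial bound for mean-payoff games and later retracted the claim. Loff and Skomra [9] introduced the scheme of raising the discount factor until the current profile is optimal. They proved a high-probability bound for it on ergodic graphs.

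Two independent papers removed the ergodicity assumption.

- Asadi, Chatterjee and Luo [1] proved Theorem 1 with larger polynomials. Their expectation bound is $O(m^3n^5\log^4n\cdot(1+\phi)(1+1/\theta))$. Their high-probability bound has $m^2n^2$ where $H$ has $mn^2$.
- Loff and Skomra [10] proved a high-probability bound under Gaussian noise. They use a condition number, a decomposition of reward space into polyhedral cones, and log-Lipschitz densities.

Recent preprints [5, 11], building on a search procedure due to OpenAI, give worst-case strongly polynomial algorithms for these games. Those algorithms are different and considerably more involved, using recursive search, lattice reduction and linear programming. Their analyses do not address RePI, and we do not use them.

**What is new.** The main contribution is the proof. In [1], the counterpart of Theorem 2 is a tail bound on the Blackwell threshold. Its proof uses:

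- the existence of Blackwell-optimal strategies;
- an expansion of the values at $\gamma=1$, with derivative and Lipschitz bounds;
- three almost-sure uniqueness statements;
- two separation lemmas, one of which rests on a further reachability lemma;
- a continuation argument from $\gamma=1$ downwards.

We instead start from the profile that the algorithm actually computes, at discount $\beta$, and move upwards. An exact identity (Lemma 3) replaces the expansion and the continuation argument. A single monotonicity property (Lemma 4) replaces both separation lemmas and the reachability lemma. Blackwell optimality and uniqueness are never needed. The resulting bounds improve on [1] by a factor of $m\log n$ in (a) and about $m$ in (b).

**Borrowed ideas.** Conditions (A) and (B) below are fixed-discount analogues of the two separation events in [1], and the first goes back to [9]. Exposing one reward at a time is the method of the isolation lemma [12, 2]. Integrating the slope of a value with respect to a cycle reward appears in [1]. Identity (2) is a form of the resolvent identity. The monotonicity in Lemma 4 comes from the familiar fact that a Markov chain visits a state most often when it starts there.

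## 3. Standard facts

For $\gamma<1$, the *slack* of an edge $a=(u,w)$ under a profile $\sigma$ is
$$\Delta^\sigma_\gamma(a)=r_a+\gamma v^\sigma_\gamma(w)-v^\sigma_\gamma(u).$$
It is zero when $a\in\sigma$. We use three classical worst-case facts, as does [1].

**(F1)** [14] For every $r$ and $\gamma<1$, a $\gamma$-optimal profile exists, and all such profiles have the same payoff vector. A profile is $\gamma$-optimal if and only if its slacks are $\le0$ on edges leaving Max vertices and $\ge0$ on edges leaving Min vertices.

**(F2)** From any initial strategy, $\mathrm{PI}(\beta)$ returns a $\beta$-optimal profile within $O\big(\frac m{1-\beta}\log\frac n{1-\beta}\big)$ iterations [7, Theorem 7.5]. It never repeats a strategy, so it also takes at most $n^n$ iterations. Each iteration solves a one-player game, which takes $\mathrm{poly}(n)$ operations regardless of $\beta$ [13].

**(F3)** A profile can be evaluated and tested for $\gamma$-optimality in $\mathrm{poly}(n)$ operations. For $\gamma<1$, solve a linear system and check the slacks. For $\gamma=1$, fix each player's strategy in turn and compute the opponent's best reachable cycle means [8].

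## 4. When an optimal profile stays optimal

The *components* of a profile $\sigma$ are the connected components of $(V,\sigma)$, ignoring directions. Each component contains exactly one cycle, and following $\sigma$ from any of its vertices leads to that cycle.

**Lemma 3.** *Let $\|r\|_\infty\le M$ and $\beta\in[0,1)$. Let $\sigma$ be $\beta$-optimal, and write $v=v^\sigma_\beta$. Suppose that:*

*(A) $|\Delta^\sigma_\beta(a)|>2n^2M(1-\beta)$ for every edge $a\notin\sigma$;*

*(B) for any two distinct components $C,C'$ of $\sigma$, there are $p\in C$ and $q\in C'$ with $|v(q)-v(p)|>2nM$.*

*Then $\sigma$ is $\gamma$-optimal for every $\gamma\in[\beta,1]$.*

*Proof.* We drop the superscript on slacks. Since $(1-\beta)\|v\|_\infty\le M$, every edge $a=(u,w)$ satisfies
$$\big|\Delta_\beta(a)-\big(v(w)-v(u)\big)\big|=\big|r_a-(1-\beta)v(w)\big|\le2M.\tag{1}$$
In particular, $v$ changes by at most $2M$ along an edge of $\sigma$. So it varies by at most $2M(|C|-1)$ on a component $C$.

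Let $\gamma\in[\beta,1)$. On a path $p_0,p_1,\dots$ that follows $\sigma$, the reward at time $t$ equals
$$v(p_t)-\beta v(p_{t+1})=\big[v(p_t)-\gamma v(p_{t+1})\big]+(\gamma-\beta)v(p_{t+1}).$$
Multiply by $\gamma^t$ and sum. The brackets telescope, giving
$$v^\sigma_\gamma(p_0)=v(p_0)+(\gamma-\beta)\sum_{t\ge0}\gamma^tv(p_{t+1}).$$

Now fix $a=(u,w)\notin\sigma$. Let $u=u_0,u_1,\dots$ and $w=w_0,w_1,\dots$ be the paths that follow $\sigma$. Substituting the last formula into the definition of $\Delta_\gamma(a)$ gives
$$\Delta_\gamma(a)=\Delta_\beta(a)+(\gamma-\beta)\sum_{t\ge0}\gamma^td_t,\qquad d_t=v(w_t)-v(u_{t+1}).\tag{2}$$
We show that $\Delta_\gamma(a)$ has the same sign as $\Delta_\beta(a)$.

*Case 1: $u$ and $w$ lie in the same component.* Then $|d_t|\le2nM$ for all $t$. Let $c$ be the length of the component's cycle. From time $n-c$ on, both paths run around this cycle, so any $c$ consecutive terms $d_t$ with $t\ge n-c$ sum to zero. Each partial sum $S_j=d_0+\dots+d_j$ therefore reduces to a sum of fewer than $n$ terms, and $|S_j|\le2n^2M$. Hence
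$$\Big|\sum_{t\ge0}\gamma^td_t\Big|=\Big|(1-\gamma)\sum_{j\ge0}\gamma^jS_j\Big|\le2n^2M.$$
By (2) and (A), $|\Delta_\gamma(a)-\Delta_\beta(a)|\le 2n^2M(1-\beta)<|\Delta_\beta(a)|$.

*Case 2: $u\in C$ and $w\in C'$ for distinct components $C,C'$.* The differences $v(q)-v(p)$ with $p\in C$ and $q\in C'$ lie in an interval of length at most
$$2M(|C|-1)+2M(|C'|-1)\le2M(n-2).$$
By (B), one of them exceeds $2nM$ in absolute value. So they all have the same sign, and they all exceed $4M$ in absolute value. Every $d_t$ has this sign, and by (1) so does $\Delta_\beta(a)$. By (2), so does $\Delta_\gamma(a)$.

Thus (F1) shows that $\sigma$ is $\gamma$-optimal for all $\gamma\in[\beta,1)$.

Finally, suppose $\tau$ differs from $\sigma$ only at Max vertices. Then $v^\tau_\gamma\le v^\sigma_\gamma$ for all $\gamma\in[\beta,1)$. Multiplying by $1-\gamma$ and letting $\gamma\uparrow1$ gives $v^\tau_1\le v^\sigma_1$. The argument for Min is symmetric, so $\sigma$ is also $1$-optimal. ∎

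## 5. One monotone function

Fix $\beta\in[0,1)$, and let $v$ be the value vector at discount $\beta$, viewed as a function of $r$. For an edge $a=(u,w)$ and any vertex $z$, define
$$D_{a,z}=r_a+\beta v(w)-v(z),\qquad D'_{a,z}=\frac{\partial D_{a,z}}{\partial r_a}.$$

This quantity covers both conditions of Lemma 3. If $\sigma$ is $\beta$-optimal, then $D_{a,u}$ is the slack of $a$. If moreover $a\in\sigma$, then $D_{a,z}=v(u)-v(z)$. The key point is that $D_{a,z}$ is nondecreasing in $r_a$, however often the optimal profile changes.

**Lemma 4.** *Almost surely, $D'_{a,z}$ exists, is nonnegative, and satisfies the following for every $\beta$-optimal profile $\sigma$:*

*(i) if $a\notin\sigma$, then $D'_{a,z}=1$;*

*(ii) if $a$ lies on a cycle of $\sigma$ of length $c$, and $z$ lies in another component, then $D'_{a,z}=1/(1-\beta^c)$.*

*Moreover, for every $s>0$,*
$$\mathbb E\big[D'_{a,z}\,\mathbf 1\{|D_{a,z}|\le s\}\big]\le2s\phi.\tag{3}$$

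*Proof.* Fix all rewards except $x=r_a$, and write $D=D_{a,z}$. For any fixed profile $\sigma$, the function
$$D^\sigma(x)=\big[x+\beta v^\sigma_\beta(w)\big]-v^\sigma_\beta(z)$$
is affine in $x$. The bracket is the payoff of the play that takes $a$ and then follows $\sigma$. Let $N\ge1$ be the coefficient of $x$ in this payoff.

The coefficient of $x$ in $v^\sigma_\beta(z)$ is $\beta^jN$ if the play from $z$ first uses $a$ at time $j$, and is $0$ if that play avoids $a$. In both cases $D^\sigma$ has nonnegative slope. In situations (i) and (ii), the play from $z$ avoids $a$, so the slope is $N$. In (i) we have $N=1$, and in (ii) we have $N=1+\beta^c+\beta^{2c}+\cdots$.

The slacks of $\sigma$ are affine in $x$. By (F1), the set of $x$ for which $\sigma$ is $\beta$-optimal is therefore a closed interval $I_\sigma$, possibly empty or unbounded. These finitely many intervals cover $\mathbb R$, and $D=D^\sigma$ on $I_\sigma$. Hence $D$ is continuous, piecewise affine and nondecreasing. Unless $x$ is one of the finitely many endpoints, $D'(x)$ equals the slope of $D^\sigma$ for every $\sigma$ that is optimal at $x$. This proves the almost-sure statements.

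The set $J=\{x:|D(x)|\le s\}$ is an interval on which $D$ rises by at most $2s$. Given the other rewards, $x$ has a density $f\le\phi$, so
$$\int_JD'(x)f(x)\,dx\le\phi\int_JD'(x)\,dx\le2s\phi.$$
Averaging over the other rewards gives (3). ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Consider the almost surely nonnegative random variables
$$X=\sum_{a=(u,w)\in E}D'_{a,u}\,\mathbf 1\{|D_{a,u}|\le2n^2M(1-\beta)\},$$
$$Y=(1-\beta)\sum_{a\in E}\sum_{z\in V}D'_{a,z}\,\mathbf 1\{|D_{a,z}|\le2nM\}.$$
By (3), each has expectation at most $4mn^2\phi M(1-\beta)$.

Discard the null sets of Lemma 4. Suppose that $\|r\|_\infty\le M$ and $r$ is unstable at $\beta$. By Lemma 3, some $\beta$-optimal profile violates (A) or (B).

- If (A) fails at the edge $a$, then by (i) the term of $a$ in $X$ equals $1$. So $X\ge1$.
- If (B) fails for $C,C'$, pick any $z\in C'$. Each of the $c$ edges $a=(u,w)$ on the cycle of $C$ has $|D_{a,z}|=|v(u)-v(z)|\le2nM$. By (ii), $Y\ge c(1-\beta)/(1-\beta^c)\ge1$.

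In both cases $X+Y\ge1$, and Markov's inequality completes the proof. ∎

**Proof of Theorem 1.** Correctness and the operation count follow from (F2) and (F3).

By (F2), round $k\le K$ takes
$$O\big(me^k(k+\ln n)\big)\tag{4}$$
iterations. The same bound holds for the fallback round $k=K+1$, because $n^n\le e^K$.

Round $k+1$ is reached only if $\gamma>\beta_k$ and the $\beta_k$-optimal profile found in round $k$ is not $\gamma$-optimal. In that case $r$ is unstable at $\beta_k$. By Theorem 2 and the tail bound on the noise, every $M>1$ satisfies
$$\Pr[\text{round }k+1\text{ is reached}]\le8mn^2\phi Me^{-k}+me^{-\theta(M-1)}.\tag{5}$$

(a) Take $M=1+(K+\ln m)/\theta$, so that the last term of (5) is $e^{-K}$. Put $L=1+8mn^2\phi M$. Then each round $k\le K+1$ is reached with probability at most $Le^{1-k}$. By (4), each of the $K+2$ rounds contributes $O(mKL)$ to the expectation, so
$$\mathbb E\,T=O(mK^2L).$$
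Since $K=O(n\log n)$ and $\ln m\le2\ln n$, this gives (a).

(b) Take $M=1+\ln(2m/\varepsilon)/\theta$ and $k=\lceil\ln H\rceil$. If $k>K$, there is no round after round $k$. Otherwise, both terms of (5) are at most $\varepsilon/2$. So with probability at least $1-\varepsilon$, no round after round $k$ is reached. Summing (4) over the rounds up to $k$ gives $T=O(mH\log(nH))$. ∎

**Remark.** The analysis in [1] relies on the fallback, but bound (a) also holds without it. Suppose the ordinary rounds simply continue past $K$. Apply (5) to round $k$ with $M=1+(k+\ln m)/\theta$. This shows that round $k=K+j$ is reached with probability at most $(1+j)Le^{1-K-j}$. That round takes at most $n^n\le e^K$ iterations. All rounds after $K$ therefore add at most $L\sum_{j\ge1}(1+j)e^{1-j}=O(L)$ to $\mathbb E\,T$.
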